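\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\bff}{\overline{f}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Divisorial neighborhoods over $cA$ points]{A short proof of the
classification of divisorial extremal neighborhoods over $cA$ points}
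\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tziolas classified the three dimensional divisorial extremal neighborhoods whose
center is a smooth curve through a $cA$ point, as smoothings of three kinds of
surface germs. We give a short proof of this classification. It uses the Morse
lemma and toric surfaces, and needs neither the general elephant theorem nor any
earlier classification of extremal neighborhoods.
\end{abstract}
\maketitle

\section{Introduction}

Explicit birational geometry of threefolds depends on knowing the steps of the
minimal model program. Among these are the contractions $f\colon Y\to X$ of a
divisor $E$ onto a curve $\Gamma$. For Gorenstein $Y$ they were determined by
Mori~\cite{Mo82} and Cutkosky~\cite{Cu88}.

Tziolas~\cite{Tz05} treated the case where $\Gamma$ is smooth, $0\in X$ is a $cA$
point and $C=f^{-1}(0)$ is irreducible. His main result describes the pull back
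$Z$ of a general hyperplane section $T$, recovers $Y$ as a smoothing of $Z$, and
computes the invariants of $X$. It consists of three pairs of statements, for
normal non-semistable, non-normal and semistable neighborhoods: Theorems 4.3--4.4,
4.7--4.8 and 5.2--5.3 of the arXiv version, whose numbering we use. His proof
rests on the general elephant theorem and the description of semistable
neighborhoods by Koll\'ar and Mori~\cite{KM92}. It also uses a factorization of
$f$ through flips~\cite{Tz03}, the classification of smoothable slc
singularities~\cite{KSB88}, and a case study of degenerate cusps.

Mori and Prokhorov~\cite{MP11} later obtained the non-semistable dual graphs in
greater generality, but not the numerical conditions for a smooth center.
Semistable neighborhoods were analyzed by Mori~\cite{Mo02} and by Hacking, Tevelev
and Urz\'ua~\cite{HTU}. These works also start from the general elephant theorem.
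A different description, by tables of weighted blow ups, is given in~\cite{CCC}.

We prove Tziolas's classification without those tools. Let $S$ be a general
section through $\Gamma$. Since $\Gamma$ is smooth, $S\cap T$ is a general section
of $T$, hence a node. This node is a toric boundary of both $S$ and $T$, so in the
non-normal and semistable cases the normalization of $Z$ is toric. Over a
non-Gorenstein point of $Y$ the two surfaces again meet in a node, and the Morse
lemma gives the equations of $Y$ and of both surfaces at once. The graph of a
rational map replaces the flips. What remains is arithmetic with at most two curves.

Several ideas are taken from~\cite{Tz05} and proved again here: the log canonical
pair of Lemma~\ref{cases}, the two arguments of Lemma~\ref{degree}, the use of the
$(-1)$-curve in Lemma~\ref{shape}, and the construction of $f$ by smoothing. The
chains and the pair $(T,S\cap T)$ also appear in~\cite{MP11}, as does a criterion
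for the general $Z$ to be non-normal. The coordinates $(p,q)$ of
Section~\ref{secnormal} are those of~\cite[\S2]{HTU}, and Lemma~\ref{descent} is an
elementary case of the recursion of~\cite{Mo02}.

Section~\ref{secgeneral} contains the geometry common to all cases. The
non-semistable classification is given by Theorems~\ref{common}, \ref{normal1},
\ref{normal2}, \ref{nonnormal1} and~\ref{nonnormal2}, and the semistable one by
Theorems~\ref{ss1} and~\ref{ss2}. We end with the Pell equation and the cases
$cA_1$ and $cA_2$.

Two points of formulation need care. Smoothings must have terminal total space, as
in the introduction of~\cite{Tz05}. Also, $Z$ need not be the \emph{general}
section of a given smoothing. This accounts for the word ``general'' in
Theorems~\ref{normal2} and~\ref{nonnormal2} (see Example~\ref{ex}) and for the last
condition of Theorem~\ref{nonnormal1}. Finally, \cite[Theorem 3.3]{Tz05} is stated
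there as a consequence of the classification. We do not prove it, because it fails
as stated (Remark~\ref{counter}).

\section{Terminology and notation}

We work with complex analytic germs.

\begin{definition}
A \emph{neighborhood} is a proper bimeromorphic morphism
$f\colon (C\subset Y)\to(0\in X)$ of terminal threefolds such that $-K_Y$ is
$f$-ample, $C=f^{-1}(0)$ is an irreducible curve, the exceptional set is a prime
divisor $E$, the curve $\Gamma=f(E)$ is smooth, and $0\in X$ is a singular point of
type $cA$.
\end{definition}

Call $t\in\mm_X$ \emph{admissible} if it restricts to a coordinate on $\Gamma$ and
$T=(t=0)$ is Du Val of type $A_{N-1}$ for some $N$. A general $t$ is admissible,
and for general $t$ the point $0\in X$ is $cA_{N-1}$ by definition. Put $Z=f^*T$.
Having fixed $t$, take a general $\sigma\in I_\Gamma$ and put $S=(\sigma=0)$ and
$S_Y=f_*^{-1}S$. The neighborhood is \emph{semistable} if $C\subset S_Y$. It is
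\emph{normal} if $Z$ is normal for general $t$.

\begin{definition}
A \emph{surface germ} $C\subset Z$ is a germ of an slc surface along
$C\cong\PP^1$, smooth off $C$, with $K_Z\cdot C<0$ and with a contraction
$f\colon Z\to T$ of $C$ to a normal surface point. A \emph{smoothing} of it is a
terminal threefold germ $Y$ with a flat function $t$ whose zero fiber is $Z$.

A class of neighborhoods \emph{corresponds} to a class of surface germs if
\begin{enumerate}
\item for each of these neighborhoods and general $t$, $Z$ is one of the germs;
\item each smoothing of one of the germs is one of these neighborhoods, with $t$
admissible.
\end{enumerate}
\end{definition}

The two constructions are mutually inverse on pairs $(f,t)$, since
$\cO_X=f_*\cO_Y$. If $Z$ is klt, every $\QQ$-Gorenstein smoothing is
terminal~\cite[Corollary 3.6]{KSB88}.

We write $\pi\colon\bZ\to Z$ for the normalization, put $\bff=f\pi$, and define an
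exceptional $\QQ$-divisor $D$ by
\[ \pi^*K_Z=\bff^*K_T+D. \]
If $Z$ is not normal, let $J\subset\cO_{\bZ}$ be the ideal of the reduced curve
$\pi^{-1}(C)$. As $Z$ is $S_2$ and has normal crossings in codimension one, $J$
lies in $\cO_Z$, where it is the ideal of $C$.

Besides the basic properties of pairs and of rational surface singularities, we use
the following general facts.
\begin{enumerate}
\item[(F1)] In a neighborhood, $C\cong\PP^1$ and the degree on $C$ identifies
$\operatorname{Pic}Y$ with $\ZZ$ \cite[\S1]{Mo88}. Over $X\setminus0$ the map $f$
is the blow up of $\Gamma$ \cite{Mo82}. Hence $K_Y=f^*K_X+E\sim E$ and
$Y=\Proj\bigoplus I_\Gamma^{(i)}$.
\item[(F2)] A Gorenstein terminal threefold point is a hypersurface
\cite[5.38]{KM98}, and its $\QQ$-Cartier Weil divisors are Cartier
\cite[Lemma 5.1]{Ka88}.
\item[(F3)] Let $S,T$ be Cartier divisors on a Gorenstein threefold $X$. Then
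$(X,S)$ is plt near $S$ iff $S$ is normal and klt. In that case $(X,S+T)$ is lc
near $S$ iff $(S,T|_S)$ is lc \cite[5.50, 5.51]{KM98}. The reduced boundary of an
lc surface pair has at most nodes \cite[2.31]{Ko13}.
\item[(F4)] A contraction $f\colon Z\to T$ with $f_*\cO_Z=\cO_T$ and
$R^1f_*\cO_Z=0$ extends to a morphism from any deformation of $Z$ to a deformation
of $T$ \cite[11.4]{KM92}.
\end{enumerate}

We also recall three standard computations on toric surfaces (see \cite{Fu93}).
\begin{enumerate}
\item[(T1)] The surface $\xi\eta=\sigma^N$ has toric boundary
$(\sigma=0)=l_1+l_2$. The exceptional divisors of discrepancy $-1$ for this pair
are the toric ones, and a normal modification that extracts only such divisors is
toric. We label a toric curve by the primitive vector $(\ord\xi,\ord\sigma)$, so
that $l_1=(0,1)$ and $l_2=(N,1)$. Adjacent curves with determinant $\pm r$ meet at
a cyclic quotient point of order $r$, with intersection number $1/r$.
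\item[(T2)] On $\frac1r(1,c)=\CC^2_{u,v}/\mu_r$ a divisor has a weight in $\ZZ/r$,
that of its equation, and it is Cartier iff the weight is zero. The weight of $-K$
is $1+c$. Let $G$ be an exceptional curve of the minimal resolution, along which
$u,v$ have orders $p/r,\,q/r$; then $q\equiv pc \pmod r$. Suppose that the strict
transform of a curve $C$ meets the exceptional set once, transversally, on $G$ alone,
as that of $u^q=v^p$ does. Then $C$ has weight $q$, and the point contributes
\[ pq/r\ \text{ to } C^2,\qquad 1-(p+q)/r\ \text{ to } K\cdot C. \]
For the \emph{first axis} $(v=0)$ and $0<c<r$ we have $(p,q)=(1,c)$.
\item[(T3)] Suppose that a normal modification of $A_{N-1}$ has exceptional curves
$C_i$ and only cyclic quotient points, of orders $r_i$. Then
$N=|\det(C_i\cdot C_j)|\prod r_i$. Indeed, both sides are the absolute determinant of
the intersection matrix of a resolution.
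\end{enumerate}

\section{The singularities of a general member of $|\cO_Y|$}\label{secgeneral}

Fix a neighborhood and an admissible $t$. By adjunction, $D=\pi^*E$.

\begin{lemma}\label{cases}
The surfaces $S$ and $T$ are of type $A$, and $B=S\cap T=l_1+l_2$ is a toric
boundary of each. The pair $(Y,S_Y)$ is plt, $(Y,S_Y+Z)$ is lc, and $Z$ is slc. One
of the following holds.
\begin{enumerate}
\item[(I)] $C\not\subset S_Y$ and $Z$ is normal.
\item[(II)] $C\not\subset S_Y$, $Z$ is not normal, and $\bZ\to T$ is toric.
\item[(III)] $C\subset S_Y$, $Z$ is normal, and $Z\to T$ is toric with boundary
$S_Y|_Z=l_1+C+l_2$.
\end{enumerate}
In cases {\rm(I)} and {\rm(II)}, $S_Y\cong S$.
\end{lemma}

\begin{proof}
Since $\mm_X=I_\Gamma+(t)$, the function $\sigma|_T$ is general in $\mm_T$, so $B$
is a node. By the Morse lemma with parameters, $X$ is given by equating $\xi\eta$
with a function of $\sigma,t$. By Bertini, $S$ is smooth off $0$. This proves the
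first claim.

By (F3), $(X,S)$ is plt and $(X,S+T)$ is lc. Since $f^*S=S_Y+E$, we have
$K_Y+S_Y=f^*(K_X+S)$, and both properties pass to $Y$. At a general point of $C$
the threefold $Y$ is smooth, so $S_Y+Z$ is smooth or has two transversal branches
there. The surface $Z$ is Cohen--Macaulay and smooth off $C$, so it is normal
unless both branches belong to it. This gives the three cases. If $\Delta$ is the
conductor on $\bZ$, then
\begin{equation}\label{crepant}
K_{\bZ}+\Delta+\pi^*S_Y=\bff^*(K_T+B),\qquad \bff^*B=\pi^*S_Y+D.
\end{equation}
Thus $Z$ is slc. In cases (II) and (III) every exceptional curve has coefficient
one in $\Delta+\pi^*S_Y$, and (T1) applies. In cases (I) and (II) the map
$S_Y\to S$ is finite and bimeromorphic with normal target.
\end{proof}

In cases (I) and (II) let $P$ be the single point of $S_Y\cap C$. In case (III) let
$P=l_1\cap C$ and $P'=l_2\cap C$. The threefold $Y$ is Gorenstein away from these
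points: in the first two cases because $K_Y\sim-S_Y$, and in the third because $Z$
is smooth there. Let $n,n'$ be the indices of $K_Y$ at $P,P'$.

Let $A_\nu$ be the type of $S$. On its minimal resolution, the divisor of $t$ is the
reduced chain $l_1+E_1+\dots+E_\nu+l_2$. As $t$ is a coordinate on $\Gamma$, the
strict transform of $\Gamma$ meets this chain transversally, on a single curve
$E_s$. We call $s$ the \emph{position} of $\Gamma$.

\begin{lemma}\label{local}
At $P$, and likewise at $P'$,
\[ Y\cong\bigl(xy=g(z^n,t)\bigr)/\mu_n(1,-1,a,0),\qquad S_Y=(z=0),\qquad Z=(t=0), \]
where $(a,n)=1$ and $k=\ord g(0,t)$ is finite.
\end{lemma}

\begin{proof}
Let $Y^\sharp\to Y$ be the index one cover at $P$. The group $\mu_n$ acts freely
off the origin. The preimage $S^\sharp$ of $S_Y\sim-K_Y$ is cut out by a
semi-invariant $z$, and the two pairs remain plt and lc. By (F3), $S^\sharp$ is
normal and the curve $z=t=0$ is smooth or nodal. Its image $S_Y\cap Z$ has two
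branches. So the curve is a node, and $\mu_n$ preserves each branch.

The map $(z,t)\colon Y^\sharp\to\CC^2$ is an equivariant flat deformation of this
node. The equivariant Morse lemma writes it as $xy=\phi(z,t)$, with $x,y$
semi-invariant. As $S^\sharp$ is normal, $\phi(0,t)\ne0$, so $xy$ and $\phi$ are
invariant. A group element fixing the coordinate $x$ fixes $S^\sharp$ pointwise.
One fixing $z$ fixes the curve $x=y=\phi=0$ pointwise. Hence the weights of $x$ and
$z$ are prime to $n$, and the lemma follows.
\end{proof}

The number $k$ is the \emph{axial multiplicity} of $P$. We read off that $S_Y$ has
type $A_{nk-1}$ at $P$. If $g(z^n,0)$ has finite order $dn$, the substitution
$(x,y,z)=(u^{dn},v^{dn},uv)$ gives
\begin{equation}\label{Tsing}
(P\in Z)\cong\tfrac1{dn^2}(1,dna-1),\qquad (a,n)=1.
\end{equation}
Otherwise $(P\in Z)\cong(xy=0)/\mu_n$.

\begin{lemma}\label{degree}
Write $E\cdot Z=\pi_*D=eC$. Then $D^2=-1$ and $K_Y\cdot C=-1/e$. A $\QQ$-Cartier
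Weil divisor on $Y$ of degree zero on $C$ is principal, and $e$ is the index of
$Y$.
\end{lemma}

\begin{proof}
The divisor $E$ is proper and flat over the $t$-disc. For a nearby fiber $Z_t$ we
therefore have
\begin{equation}\label{number}
D^2=E\cdot(E\cdot Z)=E\cdot(E\cdot Z_t)=(E|_{Z_t})^2.
\end{equation}
Here $E|_{Z_t}$ is a single $(-1)$-curve, so $D^2=eK_Y\cdot C=-1$.

If $A\cdot C=0$, a multiple of $A$ is principal by (F1). Then $f_*A$ is
$\QQ$-Cartier, hence principal by (F2). So $A\sim cE$, and $c=0$ by taking degrees.
Subtracting a Cartier divisor, we see that any $\QQ$-Cartier divisor of integral
degree is Cartier. Thus the index of $K_Y$ is $e$.
\end{proof}

\begin{corollary}\label{indices}
In cases {\rm(I)} and {\rm(II)}, $e=n>1$. In case {\rm(III)}, $(n,n')=1$, $e=nn'$
and $n,n'>1$. In particular, $Y$ has two non-Gorenstein points if it is semistable,
and one otherwise.
\end{corollary}

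\begin{proof}
In the first two cases $E|_{S_Y}=\Gamma$ is a smooth curve through the singular
point of $S$, so it is not Cartier. Hence $n>1$.

In case (III) choose the coordinates of Lemma~\ref{local} so that $C$ is the image
of the $x$-axis. The image $H$ of $(x=0)$ meets $C$ only at $P$. It is therefore a
divisor on the whole germ $Y$, and $H\cdot C=1/n$. Define $H'$ similarly. For
$c=(n,n')$ the divisor $\frac ncH-\frac{n'}cH'$ has degree zero, so it is Cartier
at $P$. This forces $c=1$, and so $e=nn'$. If $n=1$, then $H'+E$ has degree zero
and is the divisor of an element of $I_\Gamma$. As $C\not\subset H'$, the general
$S_Y$ would not contain $C$. So $n>1$, and likewise $n'>1$.
\end{proof}

The next statement gives the converse in all three cases.

\begin{proposition}\label{converse}
Let $C\subset Z$ be a surface germ with $K_Z$ not Cartier. Suppose that
\begin{enumerate}
\item $T$ has a resolution whose exceptional set is a chain $G_1,\dots,G_h$ of
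smooth rational curves;
\item $\pi^*K_Z-D$ is Cartier at the center of $G_1$ on $\bZ$;
\item $D^2=-1$.
\end{enumerate}
Then every smoothing of $Z$ is a neighborhood, with $t$ admissible.
\end{proposition}

\begin{proof}
By (1), $T$ is a cyclic quotient. By adjunction, the log discrepancies $r_i$ of the
$G_i$ satisfy $r_{i+1}=-G_i^2r_i-r_{i-1}$, with $r_0=1$. By (2), $r_1$ is an
integer, so all $r_i$ are. As $T$ is rational, $K_T$ is Cartier. Hence $T$ is
smooth or of type $A$.

Normality and rationality of $T$ give $f_*\cO_Z=\cO_T$ and $H^1(\cO_{\bZ})=0$. If
$Z$ is not normal, then $H^1(J)=0$ because $\pi^{-1}(C)$ is connected, and
$\cO_Z/J=\cO_{\PP^1}$. So $H^1(\cO_Z)=0$ in every case. By (F4), a smoothing $Y$
maps to the total space $X$ of a deformation of $T$.

Write $K_Y=f^*K_X+E$. As $-E$ is $f$-ample, $E$ is effective and its support is the
whole exceptional set. So $X$ is terminal. For $t\ne0$, the map $Z_t\to T_t$ is a
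morphism of smooth surfaces with $-K$ relatively ample. It is thus the blow up of
distinct points, with exceptional divisor $E|_{Z_t}$. By \eqref{number} and (3)
there is exactly one point. Hence $E$ is prime, and $\Gamma=f(E)$ has degree one
over the $t$-disc, so it is smooth with coordinate $t$. Finally $X$ is singular,
since otherwise $Y$ would be the blow up of $\Gamma$ and $K_Z$ would be Cartier.
\end{proof}

\section{Non-semistable neighborhoods}

\begin{example}\label{ex}
Let $X=(xt+y^2+z^3=0)$ and let $\Gamma$ be the $t$-axis. Blow up $x,y,z$ with
weights $2,1,1$. The result has one singular point, of type $\frac12(1,1,1)$. The
exceptional divisor is $(xt+y^2=0)\subset\PP(2,1,1)\times\Gamma$, and its fiber
over $0$ is irreducible. This is a non-semistable neighborhood over a $cA_1$ point.
The function $t-y$ is admissible and gives a normal $Z$, but it cuts out an $A_2$
point. So the type of $X$ cannot be read from an arbitrary admissible section.
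\end{example}

We begin with the assertions shared by the normal and non-normal cases.

\begin{theorem}\label{common}
Let $f$ be a non-semistable neighborhood.
\begin{enumerate}
\item $Y$ has index $n$, and $K_Y\cdot C=-1/n$.
\item If $S$ has type $A_\nu$ and $\Gamma$ has position $s$, then
$n=(\nu+1)/(s,\nu+1)$.
\item There is a diagram
\[ \xymatrix@R=1em{ & V\ar[dl]_\alpha\ar[dr]^\beta\\
W\ar[dr] && Y\ar[dl]^f\\ & X } \]
in which $W$ is the blow up of $\Gamma$. Its exceptional divisors are a ruled
surface $E_W$ over $\Gamma$ and $F\cong\PP^2$ over $0$. The map $\alpha$ is the
$\QQ$-factorialization $\Proj\bigoplus\cO_W(-iE_W)$ of $E_W$, and $\beta$ contracts
$F_V\cong\PP^2$ to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{degree} with Corollary~\ref{indices}.

For (2), compute the order of $\Gamma$ in $\Cl(S)=\ZZ/(\nu+1)$ in two ways. Its
class is $\pm s$. On the other hand $S\cong S^\sharp/\mu_n$, and
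$\Gamma=E|_{S_Y}$ is cut out on $S^\sharp$ by the semi-invariant $\sigma/z$. The
weight of this function is prime to $n$, so the order is $n$.

For (3), embed $X=(\Phi=0)$ in $\CC^4$ with $\Gamma$ as the $t$-axis. Let
$\varepsilon$ be a local equation of the exceptional divisor of the blow up of
$\CC^4$ along $\Gamma$. Then $W=(\Phi/\varepsilon=0)$. Since $\Phi$ has
multiplicity exactly two, $\Phi/\varepsilon$ vanishes to order exactly one along
$F=(t=\varepsilon=0)\cong\PP^2$. So the hypersurface $W$ contains $F$ and is smooth
in codimension one, hence normal.

The members $S_Y$ define the rational map $Y\dashrightarrow W\subset X\times\PP^2$.
A general member meets $C$ only at $P$. So this map is a morphism off $P$, and the
image of $C\setminus P$ misses a general line of $F$. That image is therefore a
point $w$. The fiber of the graph over $0$ is then
$(C\times\{w\})\cup(\{P\}\times F)$. Let $V$ be the normalized graph. By Zariski's
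main theorem, $\alpha$ contracts only the strict transform $C_V$ of $C$, and
$\beta$ contracts only $F_V$, to $P$. The map $F_V\to F$ is finite and
bimeromorphic, so it is an isomorphism.

The ideal $I_\Gamma$ defines a Cartier divisor $E_V+\kappa F_V$, with $\kappa>0$.
It comes from $W$, so it has degree zero on $C_V$. The divisor
$\beta^*E=E_V+cF_V$ has degree $-1/n$ on $C_V$. Thus $c\neq\kappa$, and both $E_V$
and $F_V$ are $\QQ$-Cartier. Moreover $-E_V\cdot C_V=\kappa F_V\cdot C_V>0$. So
$\alpha$ is small and $-E_V$ is $\alpha$-ample, as required.
\end{proof}

\subsection{The normal case}\label{secnormal}

\begin{theorem}\label{normal1}
Normal non-semistable neighborhoods correspond to the normal surface germs
$C\subset Z$ with the following properties.
\begin{enumerate}
\item $Z$ has a point $P\cong\frac1{dn^2}(1,dna-1)$ with $n>1$ and $(a,n)=1$, and
at most one other singular point, which is Du Val.
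\item $K_Z\cdot C=-1/n$ and $C^2=-1/n^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{normal2}
For such a germ the Du Val point has type $A_{j-1}$, where $j=1$ if it is absent.
The surface $T$ has type $A_{N-1}$, where $N=|\Cl(Z)/\ZZ[C]|=dj$. So $X$ is
$cA_{N-1}$ when $T$ is its general section.
\end{theorem}

\begin{lemma}\label{shape}
Let $C\subset Z$ be a normal surface germ with a cyclic quotient singularity $P$,
whose other singular points are Du Val. On the minimal resolution $U$, the curve
$C_U$ and the curves over those other points form a chain with self-intersections
$-1,-2,\dots,-2$. Moreover $C_U$ meets the chain over $P$ once, transversally, on a
single curve $G$.
\end{lemma}

\begin{proof}
As $Z$ is klt and $K_Z\cdot C<0$, the point $0\in T$ is klt, hence rational. So the
curves over it form a normal crossing tree of smooth rational curves. Since
$K_U\cdot C_U\le K_Z\cdot C<0$, the curve $C_U$ is a $(-1)$-curve. In a negative
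definite configuration a $(-1)$-curve meets at most one $(-2)$-curve. Contract
$C_U$ and repeat this argument along the curves over the Du Val point.
\end{proof}

\begin{lemma}\label{descent}
Let $d,d',n,n'$ be positive integers with $(n,n')=1$ and
\[ dn^2+d'n'^2-dd'nn'=dd'. \]
Then $d\mid n'$, $d'\mid n$, and $d=1$ or $d'=1$.
\end{lemma}

\begin{proof}
The involutions $n\mapsto d'n'-n$ and $n'\mapsto dn-n'$ preserve the equation,
coprimality, and each of the two divisibility conditions. Since
\[ dn(2n-d'n')+d'n'(2n'-dn)=2dd'>0, \]
one of them lowers $n+n'$ as long as $n,n'>0$. By symmetry we may thus assume
$n'\le0<n$. The equation then forces $n'=0$. So $n=1$ and $d'=1$, and the claims
are clear.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{normal1} and~\ref{normal2}]
Take a neighborhood in case (I). The point $P$ is given by \eqref{Tsing}. The other
singular points of $Z$ are Gorenstein, and they are rational because $T$ is. So
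they are Du Val, and by Lemma~\ref{shape} there is at most one. Condition (2)
follows from Lemma~\ref{degree}, as $D=nC$.

Conversely, let $Z$ satisfy (1) and (2), so that $D=nC$ and $D^2=-1$. By
Lemma~\ref{shape} the Du Val point has type $A_{j-1}$ for some $j$. Contracting the
chain $-1,-2,\dots,-2$ gives a resolution of $T$ whose exceptional set is the
chain over $P$. Attach $(p,q)$ to $G$ as in (T2). Then
\[ K_Z\cdot C=-\frac{p+q}{dn^2},\qquad C^2=-\frac1j+\frac{pq}{dn^2},\qquad
p+q\equiv dnap \pmod{dn^2}. \]
By (2), these relations become
\[ p+q=dn,\qquad dn^2+jp^2-djnp=dj,\qquad ap\equiv1\pmod n. \]
Lemma~\ref{descent} gives $d\mid p$ and $j\mid n$. Dividing the middle equation by
$dj$, we get $p\cdot(p/d)\equiv1\pmod n$, so $a\equiv p/d\pmod n$. The weight of
$D-K_Z$ at $P$ is therefore
\[ nq+dna=dn\,(n-p/d+a)\equiv0\pmod{dn^2}. \]
By Proposition~\ref{converse}, every smoothing is a neighborhood. It is
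non-semistable by Corollary~\ref{indices}. It is normal because one section, and
hence the general one, is generically smooth along $C$.

Finally $\Cl(Z)/\ZZ[C]=\Cl(T)$ has order $N$, and $N=dn^2\cdot j/n^2=dj$ by (T3).
\end{proof}

\subsection{The non-normal case}

By Lemma~\ref{cases}, a non-normal neighborhood is never semistable.

\begin{theorem}\label{nonnormal1}
Non-normal neighborhoods correspond to the non-normal surface germs $C\subset Z$
with the following properties.
\begin{enumerate}
\item $\pi^{-1}(C)$ consists of two smooth rational curves $C_1,C_2$, meeting at
one point $Q$.
\item $\bZ$ is smooth away from $Q$ and two points $P_i\in C_i\setminus Q$, and:
\begin{enumerate}
\item $P_1\cong\frac1n(1,a)$ and $P_2\cong\frac1n(1,-a)$, with $C_i$ as first axes,
$0<a<n$ and $(a,n)=1$. Both lie over a point $P\cong(xy=0)/\mu_n(a,-a,1)$.
\item $R=\pi(Q)$ is a degenerate cusp, and $Q\cong\frac1m(1,-b)$ with $C_1$ as
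first axis and $0<b\le m$. Either $Q$ is smooth, or one of the following holds:
\begin{itemize}
\item $\mult_RZ=2$ and $b=1$, so that $Q$ is Du Val;
\item $\mult_RZ=3$, $b>1$ and $b\mid m+1$;
\item $\mult_RZ=4$, and for some $c\ge1$ we have $b\ge2c+1$, $b\mid m+c+1$ and
$c+1\mid b-c$.
\end{itemize}
\item On the minimal resolution of $\bZ$ the compact curves form a chain, in which
$C_1$ is a $(-1)$-curve.
\end{enumerate}
\item $(C_1-C_2)^2=n^2\bigl((C_1\cdot C_2)^2-C_1^2C_2^2\bigr)$.
\item $\lambda=(b+1)n-am$ divides both $m+n^2$ and $b+1+an$.
\item The numbers $e_1=(m+n^2)/\lambda$ and $e_2=n-e_1$ are at least $2$.
\end{enumerate}
If {\rm(1)--(4)} hold and {\rm(5)} fails, every smoothing is still a
non-semistable neighborhood, but it is a normal one.
\end{theorem}

The case $b\mid 2m+1$, listed separately in~\cite{Tz05}, is the case $b=2c+1$ of
(2b).

\begin{theorem}\label{nonnormal2}
For a smoothing of a germ satisfying {\rm(1)--(4)}, the surface $T$ has type
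$A_{N-1}$, where
\[ N=-m(C_1-C_2)^2=\frac{m+n^2}{e_1e_2}\ge5. \]
So $X$ is $cA_{N-1}$ when $T$ is its general section.
\end{theorem}

The expression in \cite[Theorem 4.8(3)]{Tz05} is the numerator of $m(C_1-C_2)^2$,
so it equals $N$ up to sign.

\begin{proof}[Proof of Theorems~\ref{nonnormal1} and~\ref{nonnormal2}]
\emph{Step 1. In case {\rm(II)}, the neighborhood is non-normal iff all
coefficients of $D$ are at least $2$.}
At a general point of $C$ we have $\mm_X\cO_Y=(t,\sigma)$, and $t=uv$ in local
coordinates with $C=(u=v=0)$. So the general section is singular along $C$ iff
$\sigma\in(u,v)^2$. This means that $\sigma$ has order at least two along $C$ on
both branches of $Z$. By \eqref{crepant}, these orders are the coefficients of $D$.

\emph{Step 2. A non-normal neighborhood satisfies {\rm(1)}, {\rm(2a)} and
{\rm(2c)}.}
By Lemma~\ref{local}, $P$ has the form in (2a), after a change of generator of
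$\mu_n$. Its two preimages have order $n$. They are the points where $l_1$ and
$l_2$ meet the exceptional set of the toric surface $\bZ$.

The curve $\pi^{-1}(C)$ has degree two over $C$. Suppose that it is irreducible.
By (T1) and \eqref{crepant} its vector is $(n,r)$, where $r$ is its coefficient in
$D$. Then $n=e=2r$. As the vector is primitive, $r=1$, contrary to Step 1. So there
are two curves, and the toric structure gives (1), the three special points and
the chain. By Step 1, $K_{\bZ}\equiv D-C_1-C_2$ is effective and nonzero. It is
therefore negative on one of the curves, which we call $C_1$. This is a
$(-1)$-curve on the minimal resolution.

\emph{Step 3. It satisfies {\rm(2b)}.}
The point $R$ is Gorenstein, slc and non-normal, and the conductor is singular at
$Q$. Such a point is a degenerate cusp \cite[4.21]{KSB88}. Suppose that $m>1$, and
let $m/b=[c_1,\dots,c_h]$ be the Hirzebruch--Jung expansion. Then $Q$ has
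multiplicity $h+1$, and $\mm_Q$ is minimally generated by monomials
$u_0,\dots,u_{h+1}$, with $J=(u_1,\dots,u_h)$ and $u_0u_{h+1}\in J^2$
\cite[\S2.6]{Fu93}.

Since $J\subset\cO_Z$, a coordinate on $C$ lifts to an element
$\tau=\tau_1(u_0)+\tau_2(u_{h+1})$ of $\mm_R$. Both series $\tau_i$ have order one,
because $C_i\cong C$. The elements $u_1,\dots,u_h,\tau$ of $\mm_R$ are independent
modulo $\mm_Q^2$, hence modulo $\mm_R^2$. By (F2), $h+1\le4$. The sum of
$\tau_1,\tau_2$ lies in $\mm_R$ and their product lies in $\mm_R^2$. So $\mm_Q$ is
integral over $\mm_R\cO_{\bZ}$, and $\mult_RZ=\mult_Q\bZ=h+1$.

If $h=1$, then $b=1$. If $h=2$, then $b=c_2$ and $m+1=c_1c_2$. If $h=3$, then
$b=c_2c_3-1$ and $m=c_1b-c_3$, and we take $c=c_3-1$.

\emph{Step 4. The meaning of {\rm(3)} and {\rm(4)}.}
Let $Z$ be any germ satisfying (1) and (2). Write $D=e_1C_1+e_2C_2$ and
$M=(C_i\cdot C_j)$. Adjunction gives
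\[ D\cdot C_i=(K_{\bZ}+C_1+C_2)\cdot C_i=-2+1+(1-1/n)=-1/n. \]
Solving for $e_1,e_2$, we find
\[ D^2=-\frac{e_1+e_2}{n}=\frac{(C_1-C_2)^2}{n^2\det M}. \]
So (3) is equivalent to $D^2=-1$, and to $e_1+e_2=n$. Assume that it holds. We have
$C_1\cdot C_2=1/m$, and $C_1^2=a/n-b/m$ by (T2). The equation $D\cdot C_1=-1/n$
then gives
\[ \lambda e_1=m+n^2,\qquad\text{and hence}\qquad \lambda(1+ae_1)=n(b+1+an). \]
Thus the $e_i$ are the numbers in (5), and (4) says that $e_1\in\ZZ$ and
$n\mid1+ae_1$. Near $P_1$ we have $D-\pi^*K_Z=(e_1-1)C_1-K_{\bZ}$, of weight
$1+ae_1$. So (4) says exactly that this divisor is Cartier at $P_1$.

\emph{Step 5. Conclusion.}
In a non-normal neighborhood $D^2=-1$ and $K_T$ is Cartier, so (3) and (4) hold.
Step 1 gives (5). Conversely, under (1)--(4) Proposition~\ref{converse} applies.
Every smoothing is then a neighborhood in case (II), and by Step 1 it is non-normal
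iff (5) holds.

By (T3) and (3), $N=n^2m\det M=-m(C_1-C_2)^2$. By (T1) and \eqref{crepant}, the
vectors of $C_1,C_2$ are $(n,e_1)$ and $(Ne_2-n,e_2)$. Their determinant gives
$m=Ne_1e_2-n^2$. Since $n^2\ge4e_1e_2$, we get $N>4$.
\end{proof}

\section{Semistable neighborhoods}

\begin{theorem}\label{ss1}
Semistable neighborhoods correspond to the normal surface germs $C\subset Z$ with
the following properties.
\begin{enumerate}
\item $Z$ has exactly two singular points,
\[ P\cong\tfrac1{dn^2}(1,dna-1),\qquad P'\cong\tfrac1{d'n'^2}(1,d'n'a'-1), \]
with $C$ as first axis at both, $0<a<n$, $0<a'<n'$ and $(a,n)=(a',n')=1$.
\item $(n,n')=(a,a')=1$.
\item $d\mid n'$ and $d'\mid n$.
\item $an'+a'n=nn'+1$.
\item $dn^2+d'n'^2-dd'nn'=dd'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be a surface germ satisfying (1). As $K_Z\cdot C<0$, the curve $C$ is a
$(-1)$-curve on the minimal resolution. By (T2),
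\[ K_Z\cdot C=1-\frac an-\frac{a'}{n'},\qquad
C^2=-K_Z\cdot C-\frac1{dn^2}-\frac1{d'n'^2}. \]
So (4) and (5) together say that $K_Z\cdot C=-1/(nn')$ and $C^2=-1/(nn')^2$.
Equivalently, $D=nn'C$ and $D^2=-1$.

These two conditions imply the others. Indeed, (4) gives $(n,n')=1$, and
Lemma~\ref{descent} then gives (3). Dividing (5) by $dd'$, we get
\[ (n'/d)\,n'+(n/d')\,n=nn'+1. \]
Equation (4) has only one solution $(a,a')$ in positive integers, since it forces
$a<n$ and determines $a$ modulo $n$. Hence
\begin{equation}\label{aa}
a=n'/d,\qquad a'=n/d',
\end{equation}
and $(a,a')=1$.

A semistable neighborhood satisfies (1) by Lemmas~\ref{cases} and~\ref{local} and
Corollary~\ref{indices}. It has $D=nn'C$ and $D^2=-1$, so it satisfies all five
conditions.

Conversely, if they hold, the compact curves on the minimal resolution of $Z$ form
a chain. By \eqref{aa} we have $dna=nn'$. So the weight of $D-K_Z$ at $P$ is
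$nn'(nn'-1)+nn'=n^2n'^2$, which is divisible by $dn^2$.
Proposition~\ref{converse} applies, and the resulting neighborhood is semistable by
Corollary~\ref{indices}.
\end{proof}

\begin{theorem}\label{ss2}
Let $Y$ be a smoothing of a germ as in Theorem~\ref{ss1}, with axial multiplicities
$k,k'$ at $P,P'$.
\begin{enumerate}
\item The general section of $X$ through $0$ has type $A_{dd'-1}$.
\item The general section $S$ through $\Gamma$ has type $A_{nk+n'k'-1}$.
\item The position of $\Gamma$ is $s=nk+nk'/d'-n'k/d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (T3), $N=dn^2\cdot d'n'^2/(nn')^2=dd'$. By Theorem~\ref{ss1}(4) and \eqref{aa},
the indices $n,n'$ determine $d$ and $d'$. So $N$ is the same for every admissible
$t$, which proves (1).

Write $S=(\xi\eta=t^{\nu+1})$. By adjunction, $K_{S_Y}+l_1+C+l_2$ is the pull back
of $K_S+B$, so $S_Y\to S$ is toric. By Lemma~\ref{local}, $t$ has order one along
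$C$, and the points $P,P'\in S_Y$ have orders $nk,n'k'$. By (T1), $C$ has vector
$(nk,1)$ and $\nu+1=nk+n'k'$. This proves (2).

The function $\chi=\xi/t^{nk}$ has divisor $n'k'l_2-nk\,l_1$ on $S_Y$. Intersect it
with $E|_{S_Y}$, which is the strict transform of $\Gamma$ plus a multiple of $C$.
The compact curve $C$ contributes zero. As $E_s$ has vector $(s,1)$, the function
$\chi|_\Gamma$ has order $s-nk$. Hence
\[ s-nk=n'k'\,(E\cdot l_2)-nk\,(E\cdot l_1). \]
The curves $l_i$ also lie on $Z$, where $E|_Z=nn'C$. So $E\cdot l_1=n'/(dn)$ and
$E\cdot l_2=n/(d'n')$ by (T1). This proves (3).
\end{proof}

Of the Pell equations in \cite[Corollary 5.5]{Tz05}, only one is needed.

\begin{corollary}\label{pell}
Fix $N\ge2$. Up to interchanging $P$ and $P'$, the numerical data of
Theorem~\ref{ss1} with $dd'=N$ are in bijection with the integer solutions of
\[ x^2-N(N-4)y^2=4,\qquad y>0,\quad x+Ny>2. \]
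The bijection is given by $n=(x+Ny)/2$, $(a,d)=(y,N)$ and $(n',a',d')=(Ny,n,1)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{descent} we may assume that $d'=1$, $d=N$ and $n'=Ny$. Then $a=y$ and
$a'=n$ by \eqref{aa}. Conditions (4) and (5) both become $n^2-Nny+Ny^2=1$, which is
the stated equation for $x=2n-Ny$. Conversely, a solution has $x\equiv Ny\pmod2$,
so it gives integers $n,n'>1$ and $a,a'>0$ satisfying (4) and (5). These imply the
remaining numerical conditions, as above.
\end{proof}

\subsection{The $cA_1$ case}

Here $N=2$, and Corollary~\ref{pell} allows no solution. Theorem~\ref{nonnormal2}
excludes non-normal neighborhoods. So every neighborhood over a $cA_1$ point is
normal and non-semistable, and Theorem~\ref{common} applies to it. This recovers
\cite[Theorem 5.6]{Tz05}.

\begin{remark}\label{counter}
Fix the general sections $T$ and $\Gamma\subset S$. According to
\cite[Theorem 3.3]{Tz05}, a neighborhood over $\Gamma\subset X$ exists iff the arc
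in $\operatorname{Def}(T)$ defined by $X$ lies in a fixed closed subscheme. With
$C$ irreducible, as in the definition used there, this is not so.

Compare Example~\ref{ex} with $X'=(xt+yz=0)$ and the same curve $\Gamma$. In both
cases $T$ is an $A_1$ point and $\Gamma\subset S$ is a line on a quadric cone. Both
arcs are nonconstant in the smooth curve germ $\operatorname{Def}(A_1)$, so a
closed subscheme containing one contains the other. The weighted blow up of $X'$
with the same weights has the prime exceptional divisor $(xt+yz=0)$, and it equals
$\Proj\bigoplus I_\Gamma^{(i)}$. Its central fiber $(yz=0)$ is reducible. By (F1)
there is no neighborhood over $\Gamma\subset X'$, although there is one over
$\Gamma\subset X$.
\end{remark}

\subsection{The $cA_2$ case}

Here $N=3$, and the only solution in Corollary~\ref{pell} is $x=y=1$. So in the
semistable case the singular points of $Z$ are $\frac1{12}(1,5)$ and
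$\frac19(1,5)$. Theorem~\ref{ss2} gives $\nu+1=2k+3k'$ and $s=k+2k'$. Both $s$ and
$\nu+1-s$ therefore exceed $(\nu+1)/3$. This recovers
\cite[Proposition 5.7]{Tz05}.

\end{document}
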